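\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Minimal norms of uniformly bounded representations]{Minimal norms of uniformly bounded representations of nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every nonamenable discrete group and every $c\geq1$, there is a similarity class of uniformly bounded representations whose minimal norm is exactly $c$, and another in which the infimum of the norms is $c$ but is not attained.
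This sharpens the recent solution of Dixmier's problem, and holds also for nonamenable inner amenable locally compact groups.
The construction separates Pisier's multiplier spaces as operator spaces.
We also prove that a unitarizable exact unimodular group has an injective von Neumann algebra.
\end{abstract}

\maketitle

\section{Introduction}
Here is a short account of our results.
Throughout, $G$ is a locally compact group, and representations are strongly continuous and act on Hilbert spaces.
As in \cite{ACD}, the \emph{norm} of a representation $\pi$ is
\[
\|\pi\|_{\ub}=\sup_{x\in G}\|\pi(x)\|,
\]
and $\pi$ is \emph{uniformly bounded} when this is finite.
We call $\sigma$ \emph{similar} to $\pi$ when $\sigma(\cdot)=R\pi(\cdot)R^{-1}$ for a bounded invertible operator $R$, and we put
\[
\mu(\pi)=\inf\{\|\sigma\|_{\ub}:\sigma\text{ is similar to }\pi\}.
\]
Thus $\pi$ is \emph{unitarizable}, that is, similar to a unitary representation, exactly when $\mu(\pi)=1$ and the infimum is attained.
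The group is called unitarizable if all its uniformly bounded representations are.

Day \cite{Day} and Dixmier \cite{Dix} proved that amenable groups are unitarizable, and Dixmier asked about the converse.
Astengo, Cowling and Di Blasio \cite{ACD} drew attention to the finer problem of finding the representations of minimal norm in a similarity class.
They solved it for the Kunze--Stein representations of $\mathrm{SL}(2,\R)$: in each of these classes the infimum is attained, and its values are unbounded as the class varies.

We determine what can happen on an arbitrary discrete group.
Let $\lambda$ and $\rho$ be the left and right regular representations.
We say that $G$ is \emph{inner amenable} if there is a net of unit vectors $\xi_\alpha$ in $L^2(G)$ such that $\|\lambda(s)\rho(s)\xi_\alpha-\xi_\alpha\|\to0$ for all $s\in G$ (see \cite{LR,LP}).
In this sense every discrete group is inner amenable, since we may take $\xi_\alpha=\delta_e$.

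\begin{theorem}\label{thm:main}
Suppose that $G$ is a nonamenable discrete group or, more generally, a nonamenable inner amenable locally compact group, and that $c\geq1$.
\begin{enumerate}
\item[(a)] There is a representation $\pi$ of $G$ such that $\|\pi\|_{\ub}=\mu(\pi)=c$.
\item[(b)] There is a uniformly bounded representation $\pi$ of $G$ such that $\mu(\pi)=c$, but every representation similar to $\pi$ has norm strictly greater than $c$.
\end{enumerate}
In both cases, $\pi$ is a countable direct sum of representations, each similar to a finite multiple of the regular representation.
\end{theorem}

So a discrete group is amenable as soon as there are numbers $1\leq\theta<c$ such that each representation of norm at most $c$ is similar to one of norm at most $\theta$.

The same construction applies to the multipliers studied by Pisier \cite{PisM}.
For a function $\psi$ from a discrete group $G$ to the $n\times n$ matrices, let $\|\psi\|_{M_d}$ be the infimum of $\prod_j\sup_x\|A_j(x)\|$ over all factorisations
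\begin{equation}\label{eq:factor}
\psi(x_1\cdots x_d)=A_1(x_1)\cdots A_d(x_d)\qquad\forall x_1,\dots,x_d\in G,
\end{equation}
where $A_j(x):\Hilb_j\to\Hilb_{j-1}$ are operators between Hilbert spaces and $\Hilb_0=\Hilb_d=\C^n$.
These norms define the operator space $M_d(G)$; the elements of $M_2(G)$ are the completely bounded multipliers of the Fourier algebra.

\begin{theorem}\label{thm:mult}
Suppose that $G$ is a nonamenable discrete group, $d\geq1$ and $\varepsilon>0$.
Then there is a finitely supported matrix-valued function $\psi$ on $G$ such that
\[
\|\psi\|_{M_d}\leq\varepsilon\qquad\text{and}\qquad\|\psi\|_{M_{d+1}}\geq1-\varepsilon .
\]
Hence the inclusion of $M_{d+1}(G)$ in $M_d(G)$ is never a complete isomorphism.
\end{theorem}

An inner amenable group is amenable if and only if its von Neumann algebra is injective \cite{LP}.
Our last theorem makes no assumption of inner amenability.

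\begin{theorem}\label{thm:exact}
Suppose that $G$ is second countable, unimodular and exact.
If $G$ is unitarizable, then its von Neumann algebra is injective.
\end{theorem}

Let us place these theorems among earlier results.
The first nonunitarizable uniformly bounded representations were found by Ehrenpreis and Mautner \cite{EM}, and were developed by Kunze and Stein \cite{KS}.
Examples for free groups were given by Pytlik and Szwarc \cite{PS}, among others, and for some groups without free subgroups by Epstein and Monod \cite{EpM} and by Monod and Ozawa \cite{MO}.
In September 2026, a preprint of OpenAI \cite{OAI} settled Dixmier's problem for discrete groups.
The case $c=1$ of Theorem~\ref{thm:main}(b) recovers that theorem, and our proof does not use it.

Nonunitarizability alone does not produce a representation with $\mu(\pi)>1$.
Indeed, for the usual triangular representations built from bounded derivations, rescaling the off-diagonal entry shows that $\mu(\pi)=1$.
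The closest work on larger values is Pisier's \cite{PisM}.
For groups with a nonabelian free subgroup, it contains Theorem~\ref{thm:mult}, even for scalar functions, and Theorem~\ref{thm:main}(a) can be extracted from it.

Some of our tools are borrowed.
Splitting the edges of a Cayley graph into a part with sparse rows and a part with sparse columns is a standard device in this subject \cite{BF,GGMT}.
To the best of our knowledge, combining such a splitting with random matrices is the idea behind \cite{OAI}, and we do not claim it as ours.
The new step is to build from these data an invariant unitary operator with an approximate incoming subspace, in the spirit of Lax and Phillips \cite{LaxP}.
This gives a flag of projections that interlaces with all its translates, and weighting the flag renorms the regular representation with no loss in the constant.
Theorem~\ref{thm:exact} relies in addition on the row and column criteria for injectivity of Haagerup \cite{Haa} and Pisier \cite{PisOH,PisP}.

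Section~2 collects three general lemmas, and Section~3 constructs the unitary operator and the flag.
Theorems~\ref{thm:main}, \ref{thm:mult} and \ref{thm:exact} are proved in Sections~4, 5 and 6 respectively.

\section{Background}
Our lower bounds for $\mu$ come from the following test.
Write $e_1,\dots,e_n$ for the standard basis of $\C^n$ and $e_{ii}$ for the projection onto $\C e_i$.
Given $s_1,\dots,s_n\in G$, a unitary $n\times n$ matrix $U$ with entrywise conjugate $\bar U$, and a representation $\pi$, define
\begin{equation}\label{eq:W}
W_\pi=\sum_{i=1}^n\pi(s_i^{-1})\otimes\bar Ue_{ii}\qquad\text{on }\Hilb_\pi\otimes\C^n .
\end{equation}

\begin{lemma}\label{lem:test}
If $\sigma(\cdot)=R\pi(\cdot)R^{-1}$, then $\|W_\pi^m\|\leq\|R\|\,\|R^{-1}\|\,\|\sigma\|_{\ub}^m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
The operator $W_\sigma$ is the product of a unitary operator and a block diagonal operator with entries $\sigma(s_i^{-1})$, so $\|W_\sigma\|\leq\|\sigma\|_{\ub}$.
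Moreover $W_\pi^m=(R\otimes1)^{-1}W_\sigma^m(R\otimes1)$.
\end{proof}

The next two lemmas are standard; we give the short proofs.
For $A\subseteq\{1,\dots,n\}$, put $1_A=\sum_{i\in A}e_{ii}$.

\begin{lemma}\label{lem:coin}
Suppose that $0<\eta<1$.
There exists $\delta\in(0,\eta^2]$ such that, for every $n$, some unitary $n\times n$ matrix $U$ satisfies
\[
\|1_AU1_B\|\leq\eta\qquad\text{whenever } |A|\leq\delta n\text{ and }|B|\leq\delta n .
\]
\end{lemma}

\begin{proof}
Choose $\delta\leq\min\{\eta^2,\frac12\}$ such that $2\delta\log(81e/\delta)<\eta^2/8$, and put $k=\lfloor\delta n\rfloor$.
We may assume that $k\geq1$, so that $n\geq2$.
In the unit sphere of each coordinate subspace of dimension $k$, take a $\frac14$-net with at most $9^{2k}$ points.
The union $\mathcal N$ of these nets has at most $\binom nk81^k\leq(81e/\delta)^{\delta n}$ points, and
\[
\|1_AU1_B\|\leq2\max\{|\langle Uu,v\rangle|:u,v\in\mathcal N\}
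\]
when $|A|,|B|\leq k$.
If $U$ is distributed according to Haar measure and $u$ and $v$ are fixed unit vectors, then $|\langle Uu,v\rangle|>\eta/2$ with probability $(1-\eta^2/4)^{n-1}\leq e^{-\eta^2n/8}$.
Since $|\mathcal N|^2e^{-\eta^2n/8}<1$, some $U$ has the required property.
\end{proof}

\begin{lemma}\label{lem:derivation}
Suppose that $G$ is unitarizable.
Then there is a constant $K$ such that, for every unitary representation $\pi$ and every bounded operator $X$ on $\Hilb_\pi$, there exists $J$ in the commutant $\pi(G)'$ with
\[
\|X-J\|\leq K\sup_{x\in G}\|X-\pi(x)X\pi(x)^{-1}\| .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\pi_j$ and $X_j$ for which the supremum is at most $1$, while the distance from $X_j$ to $\pi_j(G)'$ tends to infinity.
Put $\pi=\bigoplus_j\pi_j$ and $D(x)=\bigoplus_j(X_j\pi_j(x)-\pi_j(x)X_j)$.
Then
$\left(\begin{smallmatrix}\pi&D\\0&\pi\end{smallmatrix}\right)$
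is a uniformly bounded representation.
As it is unitarizable, the invariant subspace $\Hilb_\pi\oplus0$ has a closed invariant complement $\{(Bv,v):v\in\Hilb_\pi\}$, where $B$ is bounded.
Invariance means that $D(x)=B\pi(x)-\pi(x)B$.
If $B_j$ is the $j$th diagonal block of $B$, then $X_j-B_j\in\pi_j(G)'$ and $\|B_j\|\leq\|B\|$, a contradiction.
\end{proof}

\section{Nonamenable groups}
In this section $G$ is any nonamenable locally compact group.
We use left Haar measure and the modular function $\Delta$, so that
\[
\lambda(x)\xi(y)=\xi(x^{-1}y)\qquad\text{and}\qquad\rho(s)\xi(y)=\Delta(s)^{1/2}\xi(ys).
\]
When $G$ is not $\sigma$-compact, ``almost every'' is understood locally.
Nonamenability is used only through the following lemma.

\begin{lemma}\label{lem:sparse}
Suppose that $0<\delta<1$.
There are $s_1,\dots,s_n\in G$ and measurable subsets $E_1,\dots,E_n$ of $G$ such that, for almost every $y\in G$, both the sets
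\[
A(y)=\{i:y\in E_i\}\qquad\text{and}\qquad B(y)=\{i:ys_i^{-1}\notin E_i\}
\]
have at most $\delta n$ elements.
\end{lemma}

\begin{proof}
Consider finite lists $s_1,\dots,s_n$, with repetitions allowed, that are permuted by inversion.
Each defines a self-adjoint, positivity preserving contraction
\[
\Phi f(y)=\frac1n\sum_{i=1}^nf(ys_i)
\]
on the $L^2$ space of right Haar measure.
If all these operators had norm $1$, there would be a net of unit vectors asymptotically invariant under each right translation.
The squares of their absolute values would cluster at an invariant mean on $L^\infty(G)$.
So $\|\Phi\|<1$ for some list.
On replacing this by the list of all products of a fixed large length, we may assume that $\|\Phi\|<\delta$.

Let $G_0$ be an open $\sigma$-compact subgroup containing the list, and let $h_0$ be a square integrable function that is strictly positive on $G_0$ and zero elsewhere.
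The function $h=\sum_{j\geq0}\delta^{-j}\Phi^jh_0$ is finite and strictly positive almost everywhere on $G_0$, and $\Phi h\leq\delta h$.
Copy $h$ to each left coset of $G_0$ by a left translation; the same properties then hold on all of $G$.

Define $E_i=\{y:h(ys_i)\geq h(y)\}$.
Since $\sum_ih(ys_i)\leq\delta n\,h(y)$, we have $|A(y)|\leq\delta n$.
If $i\in B(y)$, then $h(ys_i^{-1})>h(y)$, and so $|B(y)|\leq\delta n$ by the symmetry of the list.
\end{proof}

Now fix $\eta\in(0,1)$.
Take $\delta$ from Lemma~\ref{lem:coin}, then $n$, $s_i$ and $E_i$ from Lemma~\ref{lem:sparse}, and then $U$ from Lemma~\ref{lem:coin}.
On $\Hilb=L^2(G)\otimes\C^n$, define
\[
T=\sum_{i=1}^n\rho(s_i)^{-1}\otimes e_{ii},\qquad V=(1\otimes U)T,\qquad M=\sum_{i=1}^n1_{E_i}\otimes e_{ii},
\]
and
\[
P_j=V^{-(j-1)}MV^{j-1}\qquad\forall j\geq1 .
\]
We write $\lambda$ also for the representation $\lambda\otimes1$ on $\Hilb$.
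The operator $V$ is unitary and commutes with $\lambda$, while $M$ and the $P_j$ are orthogonal projections.

One may think of $V$ as a walk: a particle at $y$ in state $i$ moves to $ys_i$, and then its state is scrambled by $U$.
Call the step incoming if $y\in E_i$, and outgoing otherwise, so that $P_j$ tests whether the $j$th step is incoming.
Part (a) of the next lemma says that an outgoing step is almost never followed by an incoming one, even if the sets $E_i$ are translated in between.

We shall also work on $\Hilb\otimes\C^n$.
Operators on $\Hilb$ act on the first factor, and $W_\lambda$ is given by \eqref{eq:W}, with its matrix part acting on the last copy of $\C^n$.
Hence $W_\lambda$ is unitary and commutes with $V$.
Put $\Omega=n^{-1/2}\sum_ie_i\otimes e_i$.

\begin{lemma}\label{lem:walk}
Suppose that $\xi$ is a unit vector in $L^2(G)$, and let $\zeta=\xi\otimes\Omega$.
Then
\begin{enumerate}
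\item[(a)] $\|P_{j+1}\lambda(x)(1-P_j)\|\leq\eta$ for all $x\in G$ and $j\geq1$;
\item[(b)] $\|M\zeta\|\leq\eta$ and $\|(1-M)V^{-1}\zeta\|\leq\eta$;
\item[(c)] $\|W_\lambda^m\zeta-V^{-m}\zeta\|\leq m\max_i\|\lambda(s_i)\rho(s_i)\xi-\xi\|$ for all $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\Hilb$ as $L^2(G;\C^n)$.
Then $M$ is multiplication by $y\mapsto1_{A(y)}$, and $N=T(1-M)T^{-1}$ is multiplication by $y\mapsto1_{B(y)}$.
Therefore
\[
\lambda(x)^{-1}M\lambda(x)\,V(1-M)T^{-1}=\lambda(x)^{-1}M\lambda(x)\,(1\otimes U)N
\]
is multiplication by $y\mapsto1_{A(xy)}U1_{B(y)}$, and has norm at most $\eta$.
Since
\[
P_{j+1}\lambda(x)(1-P_j)=V^{-j}\,M\lambda(x)V(1-M)\,V^{j-1},
\]
this proves (a).

For any unitary matrix $U'$ and any set $A$, we have $\|(1_AU'\otimes1)\Omega\|^2=|A|/n$.
Hence $\|M\zeta\|^2\leq\delta$, and
\[
\|(1-M)V^{-1}\zeta\|^2=\|N(1\otimes U^{-1})\zeta\|^2\leq\delta .
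\]
As $\delta\leq\eta^2$, this proves (b).

Finally, $(X\otimes1)\Omega=(1\otimes X^{\mathrm t})\Omega$ for every matrix $X$, and the transpose of $e_{ii}U^{-1}$ is $\bar Ue_{ii}$.
It follows that
\[
V^{-1}\zeta-W_\lambda\zeta=\sum_{i=1}^n\bigl(\rho(s_i)\xi-\lambda(s_i)^{-1}\xi\bigr)\otimes(1\otimes\bar Ue_{ii})\Omega .
\]
The vectors $(1\otimes\bar Ue_{ii})\Omega$ are orthogonal and have norm $n^{-1/2}$, which gives (c) when $m=1$.
The general case follows by telescoping, because $W_\lambda$ and $V^{-1}$ are commuting unitary operators.
\end{proof}

\section{Uniformly bounded representations}
We now assume that $G$ is nonamenable and inner amenable.
Fix real numbers $1<a<b$ and a positive integer $m$, and put $z=a^2$.
Carry out the construction of Section~3 with $\eta$ so small that
\begin{equation}\label{eq:eta}
2\eta z^m\leq b^2-a^2\qquad\text{and}\qquad2m^2\eta^2z^m\leq1 .
\end{equation}
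Define
\[
Q=1+\sum_{j=1}^m(z^j-z^{j-1})P_j,\qquad\|f\|_Q=\langle Qf,f\rangle^{1/2}.
\]
Then $1\leq Q\leq z^m$, so $\|\cdot\|_Q$ is an equivalent Hilbert norm on $\Hilb$.
We write $\pi_{a,b,m}$ for the representation $\lambda$ on $\Hilb$ with this norm.

\begin{lemma}\label{lem:upper}
We have $\|\pi_{a,b,m}\|_{\ub}\leq b$.
\end{lemma}

\begin{proof}
If $P$ and $P'$ are orthogonal projections and $\|P'(1-P)\|\leq\eta$, then
\[
P'-PP'P=P'(1-P)+(1-P)P'P
\]
has norm at most $2\eta$, and so $P'\leq P+2\eta$.
Thus Lemma~\ref{lem:walk}(a) gives
\[
\lambda(x)^{-1}P_{j+1}\lambda(x)\leq P_j+2\eta\qquad\forall x\in G\quad\forall j\geq1 .
\]
Also $\lambda(x)^{-1}P_1\lambda(x)\leq1$.
Consequently, by \eqref{eq:eta},
\[
\lambda(x)^{-1}Q\lambda(x)
\leq z+\sum_{j=1}^{m-1}(z^{j+1}-z^j)(P_j+2\eta)
\leq zQ+2\eta z^m
\leq b^2Q .
\]
This says that $\|\lambda(x)f\|_Q\leq b\|f\|_Q$ for all $f\in\Hilb$.
\end{proof}

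\begin{lemma}\label{lem:lower}
If $\pi=\pi_{a,b,m}$, then $\|W_\pi^m\|\geq\frac12a^m$.
\end{lemma}

\begin{proof}
The operator $W_\pi$ is $W_\lambda$ acting on $\Hilb\otimes\C^n$ with the norm defined by $Q\otimes1$, which we also write $\|\cdot\|_Q$.
By inner amenability, there is a unit vector $\xi$ such that
\[
m\max_i\|\lambda(s_i)\rho(s_i)\xi-\xi\|\leq\tfrac1{20}.
\]
Put $\zeta=\xi\otimes\Omega$ and $\zeta'=V^{-m}\zeta$.

Lemma~\ref{lem:walk}(b) says that $\|P_1\zeta\|\leq\eta$ and $\|(1-P_m)\zeta'\|\leq\eta$.
Lemma~\ref{lem:walk}(a), with $x=e$, shows that
\[
\|P_{j+1}\zeta\|\leq\|P_j\zeta\|+\eta\qquad\text{and}\qquad\|(1-P_j)\zeta'\|\leq\|(1-P_{j+1})\zeta'\|+\eta .
\]
Hence $\|P_j\zeta\|\leq m\eta$ and $\|(1-P_j)\zeta'\|\leq m\eta$ when $1\leq j\leq m$.
By \eqref{eq:eta},
\[
1\leq\|\zeta\|_Q^2\leq1+z^mm^2\eta^2\leq\tfrac32
\qquad\text{and}\qquad
\|\zeta'\|_Q^2\geq z^m-z^mm^2\eta^2\geq\tfrac12z^m .
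\]
Further, $\|W_\lambda^m\zeta-\zeta'\|_Q\leq a^m/20$, by Lemma~\ref{lem:walk}(c) and the bound $Q\leq z^m$.
We conclude that
\[
\frac{\|W_\lambda^m\zeta\|_Q}{\|\zeta\|_Q}\geq a^m\Bigl(\frac1{\sqrt3}-\frac1{20}\Bigr)\geq\frac{a^m}2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cost}
Suppose that $\pi_{a,b,m}$ is an orthogonal direct summand of a uniformly bounded representation $\pi$, and that $\sigma(\cdot)=R\pi(\cdot)R^{-1}$.
Then
\[
\|R\|\,\|R^{-1}\|\geq\frac12\Bigl(\frac{a}{\|\sigma\|_{\ub}}\Bigr)^{m}.
\]
\end{corollary}

\begin{proof}
Form $W_\pi$ with the elements $s_i$ and the matrix $U$ used to define $\pi_{a,b,m}$.
It has $W_{\pi_{a,b,m}}$ as a direct summand, so Lemmas~\ref{lem:test} and \ref{lem:lower} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) When $c=1$, take the regular representation.
When $c>1$, choose numbers $a_j\in(1,c)$ that tend to $c$, and put
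\[
\pi=\bigoplus_{j\geq1}\pi_{a_j,\,c,\,j}.
\]
By Lemma~\ref{lem:upper}, $\|\pi\|_{\ub}\leq c$.
If $\pi$ were similar to a representation of norm $\theta<c$, then the sequence $(a_j/\theta)^j$ would be bounded, by Corollary~\ref{cor:cost}.
This is false, so $\mu(\pi)=\|\pi\|_{\ub}=c$.

(b) Put
\[
\pi=\bigoplus_{j\geq1}\pi_{c+1/j,\;c+2/j,\;j^2}.
\]
By Lemma~\ref{lem:upper}, $\pi$ is uniformly bounded.
Restoring the original norms on the first $k$ summands makes these summands unitary, and gives a similar representation of norm at most $c+2/k$.
Hence $\mu(\pi)\leq c$.
If $\pi$ were similar to a representation of norm at most $c$, then the sequence $(1+1/(cj))^{j^2}$ would be bounded, by Corollary~\ref{cor:cost}.
This is false, so $\mu(\pi)=c$ and the infimum is not attained.
\end{proof}

\section{Multipliers}
In this section $G$ is discrete and nonamenable, and $m=d+1$.
We use the operators of Section~3, with $\eta$ to be chosen later.
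Define contractions from $\C^n$ to $\Hilb$ by
\[
\iota v=\delta_e\otimes v,\qquad I=(1-M)\iota,\qquad J=VMV^{-1}\iota ,
\]
and let
\[
\psi(x)=J^*V^m\lambda(x)I\qquad\forall x\in G.
\]
The function $\psi$ is finitely supported, because $I$, $J$ and $V$ produce only finitely supported vectors from finitely supported vectors.

\begin{lemma}\label{lem:psi}
We have $\|\psi\|_{M_d}\leq d\eta$ and $\|\psi\|_{M_{d+1}}\geq1-2\eta$.
\end{lemma}

\begin{proof}
By construction, $P_1I=0$ and $J^*V^m=J^*V^mP_{d+1}$.
Thus
\[
\psi(x_1\cdots x_d)=J^*V^mP_{d+1}\lambda(x_1)\cdots\lambda(x_d)I .
\]
Insert $1=P_d+(1-P_d)$ after $\lambda(x_1)$.
In the term containing $P_d$, insert $1=P_{d-1}+(1-P_{d-1})$ after $\lambda(x_2)$, and continue in this way.
The last remaining term ends with $P_1I$ and vanishes.
So $\psi(x_1\cdots x_d)$ is equal to
\[
\sum_{j=1}^dJ^*V^m\Bigl(\prod_{k<j}P_{d+2-k}\lambda(x_k)\Bigr)\bigl[P_{d+2-j}\lambda(x_j)(1-P_{d+1-j})\bigr]\Bigl(\prod_{k>j}\lambda(x_k)\Bigr)I ,
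\]
where the products are taken in increasing order of $k$.
Each summand has the form of the right hand side of \eqref{eq:factor}.
The factor in square brackets has norm at most $\eta$, by Lemma~\ref{lem:walk}(a), and all the others are contractions.
Taking the direct sum of these $d$ factorisations, suitably rescaled, we get $\|\psi\|_{M_d}\leq d\eta$.

For the lower bound, consider the operator
\[
L=\sum_{i_1,\dots,i_m}\psi(s_{i_1}^{-1}\cdots s_{i_m}^{-1})\otimes\bar Ue_{i_1i_1}\cdots\bar Ue_{i_mi_m}
\]
on $\C^n\otimes\C^n$.
A factorisation \eqref{eq:factor} of length $m$ expresses $L$ as the product of the operators $\sum_iA_j(s_i^{-1})\otimes\bar Ue_{ii}$, where $j=1,\dots,m$.
Hence $\|L\|\leq\|\psi\|_{M_m}$.

On the other hand, $L=(J^*\otimes1)V^mW_\lambda^m(I\otimes1)$.
Let $\zeta=\delta_e\otimes\Omega$.
By Lemma~\ref{lem:walk}(b), the vectors $(I\otimes1)\Omega$ and $(J\otimes1)\Omega$ are within $\eta$ of $\zeta$, and by Lemma~\ref{lem:walk}(c), $V^mW_\lambda^m\zeta=\zeta$.
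Therefore $|\langle L\Omega,\Omega\rangle|\geq1-2\eta$.
\end{proof}

Theorem~\ref{thm:mult} follows on taking $\eta\leq\varepsilon/(2d)$.

\section{Exact groups}
We now suppose that $G$ is second countable, unimodular, exact and unitarizable, and let $K$ be the constant of Lemma~\ref{lem:derivation}.
Let $\cA$ be the $C^*$-algebra generated by the operators $\rho(f)$, where $f\in C_c(G)$.
Its weak closure $\cM$ is the commutant of $\lambda(G)$.
It is isomorphic to the von Neumann algebra of $G$, and has a faithful normal semifinite trace $\tau$.

For a finite family $X=(X_i)$ of operators, put
\[
\|X\|_{\row}=\Bigl\|\sum_iX_iX_i^*\Bigr\|^{1/2},\qquad\|X\|_{\col}=\Bigl\|\sum_iX_i^*X_i\Bigr\|^{1/2}.
\]
For a finite family $S=(S_i)$ in a $C^*$-algebra $\cB$, put
\[
[S]_{\cB}=\inf\bigl\{\max\{\|X\|_{\row},\|Y\|_{\col}\}:S_i=X_i+Y_i,\ X_i,Y_i\in\cB\bigr\}.
\]
We use the following published results.
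\begin{enumerate}
\item[(F1)] A second countable exact group acts amenably on some compact space \cite{BCL}.
If $G$ acts amenably on a compact space $Z$, then the full crossed product $C(Z)\rtimes G$ is nuclear \cite{AD}.
\item[(F2)] Let $(Z_i)$ be a finite family in an exact $C^*$-algebra.
For independent normalised Gaussian Hermitian matrices $\gamma_i$ of size $D\to\infty$, the norm of $\sum_iZ_i\otimes\gamma_i$ converges almost surely to the corresponding norm for a free semicircular family \cite{HT}.
The latter is at most $\|Z\|_{\row}+\|Z\|_{\col}$.
\item[(F3)] The bidual of a nuclear $C^*$-algebra is injective.
A subalgebra $\cB$ of a nuclear $C^*$-algebra is locally reflexive: the inclusion of a finite-dimensional subspace of $\cB^{**}$ is a pointwise weak* limit of complete contractions into $\cB$ \cite[Chapter~9]{BO}.
\item[(F4)] If a finite von Neumann algebra is not injective, then it contains a nonzero central projection $p$ and unitaries $u_1,\dots,u_n$ such that $\|\sum_ipu_i\otimes\overline{pu_i}\|<n$ \cite{Haa}.
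\item[(F5)] For operators $S_i$ on a Hilbert space $\Hilb$, the quantity $\|\sum_iS_i\otimes\bar S_i\|^{1/2}$ is the norm in the complex interpolation space midway between the row and column norms \cite{PisOH}.
In particular, it is at least $[S]_{B(\Hilb)}$.
\end{enumerate}

Let $\cU$ be the algebra of bounded continuous functions on $G$ on which right translation is norm continuous.
Let $\widetilde\cU$ be the algebra of bounded families $(f_x)_{x\in G}$ in $\cU$ on which simultaneous right translation is norm continuous.
If $G$ acts amenably on a compact space $Z$ and $z_0\in Z$, then the map $y\mapsto y^{-1}z_0$ gives unital equivariant homomorphisms from $C(Z)$ to $\cU$ and to $\widetilde\cU$.
So $G$ acts amenably on the spectra of both algebras.

Multiplication operators and $\rho$ define representations of $\cU\rtimes G$ on $L^2(G)$ and of $\widetilde\cU\rtimes G$ on $\bigoplus_{x\in G}L^2(G)$.
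We denote their images by $\cR$ and $\widetilde\cR$.
By (F1), these are nuclear, and clearly $\cA\subseteq\cR$.
Further,
\begin{equation}\label{eq:family}
\bigl(X-\lambda(x)X\lambda(x)^{-1}\bigr)_{x\in G}\in\widetilde\cR\qquad\forall X\in\cR .
\end{equation}
Indeed, when $X=\phi\rho(f)$ with $\phi\in\cU$, this holds because left and right translations commute, and such operators span a dense subspace of $\cR$.

\begin{lemma}\label{lem:rc1}
For every finite family $S$ in $\cA$, we have $[S]_{\cM}\leq(5K+1)[S]_{\cR}$.
\end{lemma}

\begin{proof}
Suppose that $S_i=X_i+Y_i$ in $\cR$, where $\|X\|_{\row}\leq1$ and $\|Y\|_{\col}\leq1$.
Let $Z_i$ be the family \eqref{eq:family} associated to $X_i$.
Since $S_i$ commutes with $\lambda$,
\[
X_i-\lambda(x)X_i\lambda(x)^{-1}=\lambda(x)Y_i\lambda(x)^{-1}-Y_i .
\]
The left hand side shows that $\|Z\|_{\row}\leq2$, and the right hand side that $\|Z\|_{\col}\leq2$.

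By (F2), there are Hermitian matrices $\gamma_i$, of some size $D$, such that $\|\sum_iZ_i\otimes\gamma_i\|\leq5$.
We may take them to be orthonormal for the normalised trace $\tr$.
Indeed, the Gaussian matrices are almost surely bounded and their Gram matrix tends to the identity, so orthonormalising them changes the norm by $o(1)$.

Apply Lemma~\ref{lem:derivation} to $\lambda\otimes1$ and $\sum_iX_i\otimes\gamma_i$.
We obtain $J\in\cM\otimes B(\C^D)$ such that $F=\sum_iX_i\otimes\gamma_i-J$ has norm at most $5K$.
Put $J_i=(\id\otimes\tr)(J(1\otimes\gamma_i))\in\cM$.
The coefficients of $F$ relative to the orthonormal family $(\gamma_i)$ are the operators $F_i=X_i-J_i$.
By Bessel's inequality,
\[
\sum_iF_iF_i^*\leq(\id\otimes\tr)(FF^*)\qquad\text{and}\qquad\sum_iF_i^*F_i\leq(\id\otimes\tr)(F^*F),
\]
so both the row and the column norm of $(F_i)$ are at most $5K$.
Hence $(J_i)=(X_i-F_i)$ has row norm at most $5K+1$, and $(S_i-J_i)=(Y_i+F_i)$ has column norm at most $5K+1$.
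Both these families lie in $\cM$.
\end{proof}

\begin{lemma}\label{lem:rc2}
For every finite family $S$ in $\cM$, we have $[S]_{\cM}\leq(5K+1)[S]_{B(L^2(G))}$.
\end{lemma}

\begin{proof}
Suppose that $[S]_{B(L^2(G))}<1$.
The algebra $\cM$ is a direct summand of $\cA^{**}$.
By (F3), there are complete contractions $\phi_\alpha$ from the span of the $S_i$ to $\cA$ such that $S_i^\alpha=\phi_\alpha(S_i)$ tends to $S_i$ in the weak* topology of $\cM$.
Since $\cR^{**}$ is injective, $\phi_\alpha$ extends to a complete contraction from $B(L^2(G))$ to $\cR^{**}$.
Complete contractions do not increase row or column norms, so $[S^\alpha]_{\cR^{**}}<1$.

The norm $[\,\cdot\,]_{\cR}$ is a quotient of the maximum of the row and column norms, and its bidual norm is $[\,\cdot\,]_{\cR^{**}}$.
Therefore $[S^\alpha]_{\cR}<1$, and Lemma~\ref{lem:rc1} gives $[S^\alpha]_{\cM}\leq5K+1$.
To finish, take weak* cluster points of the corresponding decompositions in $\cM$.
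\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\cM$ is not injective.
The projections of finite trace increase to $1$, so one of the corresponding corners of $\cM$ is not injective.
By (F4), there are a nonzero projection $p$ of finite trace and unitaries $u_1,\dots,u_n$ in $p\cM p$ such that $\|\sum_iu_i\otimes\bar u_i\|<n$.
Given $\varepsilon>0$, we replace this family by that of all products of a fixed large length, and may then assume that
\[
\Bigl\|\sum_{i=1}^nu_i\otimes\bar u_i\Bigr\|\leq\varepsilon^2n .
\]
By (F5) and Lemma~\ref{lem:rc2}, $[u]_{\cM}\leq(5K+1)\varepsilon\sqrt n$.

On the other hand, if $u_i=X_i+Y_i$ in $\cM$, then $u_i=pX_ip+pY_ip$.
The triangle inequality in $L^2(\tau)$ gives
\[
\sqrt{n\,\tau(p)}\leq\Bigl(\sum_i\tau(pX_iX_i^*p)\Bigr)^{1/2}+\Bigl(\sum_i\tau(pY_i^*Y_ip)\Bigr)^{1/2}
\leq\sqrt{\tau(p)}\,\bigl(\|X\|_{\row}+\|Y\|_{\col}\bigr).
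\]
Thus $[u]_{\cM}\geq\frac12\sqrt n$, which is a contradiction when $\varepsilon$ is small.
\end{proof}

We end by saying what is not proved here.
Dixmier's problem for arbitrary locally compact groups is not settled.
In particular, our arguments do not reach nonamenable groups with injective von Neumann algebras, such as $\mathrm{SL}(2,\R)$, for which the known examples come from analytic continuation.
The representations in Theorem~\ref{thm:main} are reducible, and we do not know whether Theorem~\ref{thm:mult} holds for scalar functions on every nonamenable group.

\end{document}
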